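\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[The conditioning principle for Galton--Watson trees]
{A short proof of the conditioning principle\\ for Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}{\small {\bf Abstract: }
Berestycki, M\"orters and Sidorova proved that forcing the martingale limit of a leafless
Galton--Watson tree to be small makes the tree converge to the regular tree with the least
possible offspring number. We derive this theorem from two elementary inequalities. The
argument is the same for all offspring laws and needs no estimate for the tail of the
martingale limit.}
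\end{quote}

\section{Introduction and statement of the result}

A \emph{conditioning principle} identifies the local behaviour of a large random system when
one of its global observables is forced to take an improbable value. The classical example is
the Gibbs conditioning principle for independent samples, see~\cite{DZ}. Such results are
usually proved by computing the cost of each way in which the rare event can occur, and
selecting the cheapest. In this note we revisit a conditioning principle for trees, and show
that the competing costs can be compared without computing them.
\medskip

Let $T$ be a Galton--Watson tree whose offspring variable $N$ takes values in
$\N=\{1,2,\ldots\}$, is not almost surely constant, and satisfies $\E N\log N<\infty$. Write
$$p_n:=\P(N=n), \qquad a:=\E N, \qquad \mu:=\min\{n\in\N\colon p_n>0\},$$
so that $1\le\mu<a<\infty$, and let $Z_n$ be the number of vertices in generation $n$, with
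$Z_0=1$. As the tree cannot die out, the Kesten--Stigum theorem~\cite{KS} says that the
\emph{martingale limit} $W:=\lim_{n\to\infty}Z_n/a^n$ exists and satisfies
\begin{equation}\label{KS}
0<W<\infty \qquad\text{almost surely.}
\end{equation}
Nothing else about branching processes will be quoted in the proof.
\medskip

We regard $T$ as an element of the space $\mathcal T$ of locally finite rooted trees. The
distance of two distinct trees is $d(t,t')=e^{-n}$ if they agree up to generation $n$ but not
up to generation $n+1$. The following theorem is the main result of Berestycki, M\"orters and
Sidorova~\cite{BMS}, supplemented by the explicit bound~\eqref{bound}.

\begin{theorem}\label{T}
For all $k\in\N$ and $\eps>0$ we have $\P(W<\eps)>0$ and
\begin{equation}\label{bound}
\P\big(Z_k\ne\mu^k \,\big|\, W<\eps\big)\le\frac{\P(W<a^k\eps)}{q_k},
\qquad\text{where } q_k:=p_\mu^{1+\mu+\cdots+\mu^{k-1}}.
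\end{equation}
Consequently
$$\lim_{\eps\downarrow0}\P\big(Z_k=\mu^k \,\big|\, W<\eps\big)=1
\qquad\text{for every } k\in\N,$$
and the tree $T$, conditioned on $\{W<\eps\}$, converges in law on $(\mathcal T,d)$ to the
regular $\mu$-ary tree as $\eps\downarrow0$.
\end{theorem}

The earlier proofs known to us go through the asymptotics of small value probabilities.
In~\cite{BMS} the case $\mu=1$ is deduced from the polynomial decay of $\P(W<\eps)$. For
$\mu\ge2$ the logarithmic asymptotics of Biggins and Bingham~\cite{BB} are extended to sums of
copies of $W$, and the resulting rates are separated by using the analyticity of a periodic
function that appears in them. Berestycki, Gantert, M\"orters and Sidorova~\cite{BGMS} obtain
the convergence as a corollary of a much finer result. For $\mu\ge2$ they locate the first
non-minimal generation to within two values, using the precise asymptotics of Fleischmann and
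Wachtel~\cite{FW}. Abraham and Delmas~\cite{AD}, in work that also builds on~\cite{FW}, recover
and extend the convergence by studying the tree conditioned on $\{W=\theta\}$ as
$\theta\downarrow0$. We do not reprove these finer results.
\medskip

Our two inequalities have close precedents. The lower bound comes from the strategy of minimal
initial branching used by M\"orters and Ortgiese~\cite{MO}. The upper bound is a variant of the
estimate $\P(W_1+W_2<x)\le\P(W<x)^2$ for independent copies of $W$, which is used
in~\cite{MO, BMS, BGMS} when $\mu=1$. What we add is the observation that one should split off
\emph{just one} summand and leave the sum of the others intact. Indeed, every tree has at least
$\mu^k$ vertices in generation~$k$, and must pay for keeping their joint contribution to $W$
small. This cost is hard to evaluate, but it appears in both bounds and cancels. A tree with a
surplus vertex must also keep the contribution of that vertex small, which is an independent
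event of vanishing probability.

\section{Proof of Theorem~\ref{T}}

Fix $k\in\N$ and put $m:=\mu^k$. Every vertex has at least $\mu$ children, so $Z_k\ge m$, with
equality if and only if $T$ agrees with the regular $\mu$-ary tree up to generation $k$. In
particular $\P(Z_k=m)=q_k>0$.
\smallskip

We construct $T$ by first sampling its generations $0,\ldots,k$. Independently, we sample an
infinite sequence of independent Galton--Watson trees with offspring variable $N$, and attach
the $i$th of them to the $i$th vertex of generation $k$, for $i\le Z_k$. The martingale limits
$W_1,W_2,\ldots$ of these trees are independent copies of $W$, independent of $Z_k$. Counting
generation $n$ subtree by subtree, dividing by $a^{n-k}$ and letting $n\to\infty$ gives
\begin{equation}\label{dec}
a^kW=W_1+\cdots+W_{Z_k} \qquad\text{almost surely.}
\end{equation}

Let $S:=W_1+\cdots+W_m$. On $\{Z_k=m\}$ we have $a^kW=S$, and hence
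\begin{equation}\label{lower}
\P(W<\eps)\ \ge\ q_k\,\P(S<a^k\eps).
\end{equation}
On $\{Z_k\ne m\}$ we have $a^kW\ge S+W_{m+1}$, so that $W<\eps$ forces both $S<a^k\eps$ and
$W_{m+1}<a^k\eps$. These two events are independent, and hence
\begin{equation}\label{upper}
\P(Z_k\ne m,\ W<\eps)\ \le\ \P(S<a^k\eps)\,\P(W<a^k\eps).
\end{equation}

The conditioning is well defined. Indeed, \eqref{lower} holds for every $k$, and its right hand
side is at least $q_k\,\P(W<(a/\mu)^k\eps)^m$, which is positive for large $k$ because $a>\mu$
and $W<\infty$.
\smallskip

For arbitrary $k$, we now use \eqref{lower} to bound the factor $\P(S<a^k\eps)$ in
\eqref{upper} by $\P(W<\eps)/q_k$. Dividing by $\P(W<\eps)$ gives~\eqref{bound}. As
$\eps\downarrow0$ the right hand side of \eqref{bound} tends to $\P(W=0)/q_k$, which is zero
by~\eqref{KS}. Finally, $Z_k=\mu^k$ means that $T$ is within distance $e^{-k}$ of the regular
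$\mu$-ary tree. As $k$ is arbitrary, the conditioned tree converges in law to this tree. \qed
\medskip

\begin{rem}
Although tail estimates are not needed for the convergence, they can be inserted
in~\eqref{bound} to give its speed. By \cite[Theorem~1]{MO} there are $c,C>0$ such that, for
all small~$x$,
$$\P(W<x)\le
\begin{cases}
C\,x^{\tau} & \text{if }\mu=1,\text{ where }\tau:=-\log p_1/\log a,\\[1mm]
\exp\{-c\,x^{-\beta/(1-\beta)}\} & \text{if }\mu\ge2,\text{ where }\beta:=\log\mu/\log a.
\end{cases}$$
For fixed $k$ and small $\eps$, the left hand side of \eqref{bound} is therefore at most
$C_k\,\eps^\tau$ in the first case, and at most $\exp\{-c_k\,\eps^{-\beta/(1-\beta)}\}$ in the
second, with constants $c_k,C_k>0$. Bounds of the same form were obtained in~\cite{BMS}.
\end{rem}

\begin{rem}
The condition $\E N\log N<\infty$ entered only through~\eqref{KS}. If we merely assume
$a<\infty$, the Seneta--Heyde theorem~\cite{S, H} provides constants $b_n>0$ with
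$b_{n+1}/b_n\to a$ such that $Z_n/b_n$ converges almost surely to a limit $W\in(0,\infty)$.
This limit again satisfies~\eqref{dec}, so Theorem~\ref{T} holds for it with the same proof.
In this generality the convergence is due to Abraham and Delmas~\cite{AD}.
\end{rem}

\end{document}
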